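# A short proof of the equivariant Hochster formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sawaske proved that if a finite abelian group acts freely on a simplicial complex, then Hochster's isomorphism for the local cohomology of the Stanley–Reisner ring matches the $\chi$-component of one side with the $\chi^{-1}$-component of the other. We give a short proof that does not assume Hochster's formula. The isomorphism is multiplication by a monomial, so it commutes with relabelling the vertices. The proof works for every group action and every field. It also extends to simplicial posets, which answers a question of Sawaske.

## 1. The theorem

Let $k$ be a field, $A=k[x_1,\dots,x_n]$ and $\mathfrak m=(x_1,\dots,x_n)$. Let $\Delta$ be a simplicial complex on $[n]$, with Stanley–Reisner ring
$$R=k[\Delta]=A/(x_\tau:\tau\notin\Delta),\qquad x_\tau=\prod_{v\in\tau}x_v .$$
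For $a\in\mathbb Z^n$ put $s(a)=\{v:a_v>0\}$. For $j\ge 0$, let $T(\Delta)_j$ be the set of $U\in\mathbb N^n$ with coordinate sum $|U|=j$ and $s(U)\in\Delta$. Put $\operatorname{cost}\tau=\{\sigma\in\Delta:\tau\not\subseteq\sigma\}$ and
$$W^i_j=\bigoplus_{U\in T(\Delta)_j}H^{i-1}(\Delta,\operatorname{cost}s(U);k).$$
Cochain complexes are augmented, so $W^i_0=\widetilde H^{i-1}(\Delta;k)$.

An automorphism $g$ of $\Delta$ acts on $R$ by $x_v\mapsto x_{gv}$, and hence on $H^i_{\mathfrak m}(R)$. Define $gU$ by $g(x^U)=x^{gU}$. Pull-back of cochains, $g^*c=c\circ g$, gives an operator on $W^i_j$ that carries the summand $gU$ to the summand $U$.

If a group $G$ acts on $\Delta$ and $\chi:G\to k^\times$ is a character, a superscript $\chi$ denotes the subspace on which each $g\in G$ acts as the scalar $\chi(g)$. On $W^i_j$ the operator meant is $g^*$, as in [Sa1].

**Theorem 1.** *For all $i,j\ge0$, multiplying the cochains in the summand $U$ by $x^{-U}$ induces an isomorphism*
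$$\Phi:W^i_j\longrightarrow H^i_{\mathfrak m}(R)_{-j},$$
*and $g\circ\Phi=\Phi\circ(g^*)^{-1}$ for every automorphism $g$ of $\Delta$. For every group $G$ acting on $\Delta$ and every character $\chi:G\to k^\times$, the map $\Phi$ restricts to an isomorphism*
$$\Bigl[\bigoplus_{U\in T(\Delta)_j}H^{i-1}(\Delta,\operatorname{cost}s(U);k)\Bigr]^{\chi^{-1}}\;\cong\;H^i_{\mathfrak m}(R)^{\chi}_{-j}.\tag{1}$$

### Previous work

The formula without a group is due to Hochster, and in this relative form to Gräbe [Gr]. Sawaske's main theorem [Sa1, Theorem 3.1] is (1) for $G$ finite abelian, acting freely, with $k\supseteq\mathbb C$. His is the only earlier proof of (1) that I know. It has four stages:

1. Replace local cohomology by an Ext module depending on $j$, following Miyazaki [Mi].
2. Import Miyazaki's quasi-isomorphism $\psi$ from simplicial cochains to a Koszul complex.
3. Build a second map by summing over orbits. It need not be a chain map, and it is compared with $\psi$ using freeness and an acyclicity argument of Reisner [Re].
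4. Compute the coefficients of eigenvectors, orbit by orbit.

The standard short proof of the formula without a group uses the Čech complex; see [BH, §5.3], [MS, Theorem 13.13] and, recently, [HSW, Theorem 2.8]. In the form given in [BH] and [HSW], it identifies each multigraded strand with the cochains of a link and then uses the acyclicity of cones. That identification needs a reordering of the vertices or a sign correction. To deduce (1) this way, one would have to track the group through it and then pass from links to contrastars. Another proof of the formula without a group, by duality in derived categories, is in [ST].

### What is new

The contribution is the proof in Section 2, which establishes Hochster's formula and (1) together. It needs none of the four stages above. It also uses no links, cones, homotopies or sign computations. The hypotheses that $G$ is finite, abelian and acts freely, and that $k\supseteq\mathbb C$, all disappear.

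The ingredients are classical. The monomial basis of the Čech complex is as in [BH, §5.3], and the exterior-algebra notation for cochains is standard. The bijectivity used in Step 1 is the idea behind Yanagawa's squarefree modules [Ya].

Section 3 confirms that our actions and our isomorphism are the usual ones. Section 4 treats simplicial posets. Section 2 depends on neither.

## 2. The proof

Let $E$ be the exterior algebra over $k$ on $e_1,\dots,e_n$. Put $e=e_1+\dots+e_n$, and let $e_\sigma$ be the product of the $e_v$, $v\in\sigma$, in increasing order. We write two standard complexes in this notation.

**Simplicial cochains.** Write $e_{v_1}\cdots e_{v_i}$ for the cochain dual to the oriented face $[v_1,\dots,v_i]$, and read it as $0$ for a nonface. Then $C^{i-1}(\Delta,\operatorname{cost}\tau)$ has as basis the $e_\sigma$ with $\tau\subseteq\sigma\in\Delta$ and $|\sigma|=i$. The coboundary is left multiplication by $e$. The operator $(g^*)^{-1}$ is the substitution $e_v\mapsto e_{gv}$.

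**The Čech complex.** The local cohomology $H^i_{\mathfrak m}(R)$ is the $i$-th cohomology of
$$C=\bigoplus_{\sigma\subseteq[n]}R[x_\sigma^{-1}]\,e_\sigma ,$$
where the summand $\sigma$ lies in cohomological degree $|\sigma|$ and the differential is left multiplication by $e$ [ILL, Lecture 7]. The complex splits as $\bigoplus_{a\in\mathbb Z^n}C_a$ according to the exponent of $x$. An automorphism $g$ acts by the substitution $x_v\mapsto x_{gv}$, $e_v\mapsto e_{gv}$. This is a chain map because it fixes $e$.

We use just one other fact: every element of $H^i_{\mathfrak m}(R)$ is killed by a power of $\mathfrak m$. This is immediate from the definition of $H^i_{\mathfrak m}$ as a derived functor of $\mathfrak m$-torsion.

**Proof of Theorem 1.** A Laurent monomial $x^a$ lies in $A[x_\sigma^{-1}]$ exactly when $s(-a)\subseteq\sigma$. It is then divisible in that ring by $x_\tau$ exactly when $\tau\subseteq\sigma\cup s(a)$. Hence $C_a$ has as basis the elements
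$$x^ae_\sigma\qquad\text{with}\qquad s(-a)\subseteq\sigma\quad\text{and}\quad\sigma\cup s(a)\in\Delta.\tag{2}$$

*Step 1: some $a_v>0$.* Increasing $a_v$ does not change the conditions in (2). So every power of $x_v$ maps $C_a$ isomorphically onto a summand $C_b$ of $C$, and is therefore injective on $H^i(C_a)$. But every class is killed by some power of $x_v$. Thus $H^i(C_a)=0$.

*Step 2: $a=-U$ with $U\in\mathbb N^n$.* Now (2) reads $s(U)\subseteq\sigma\in\Delta$. If $s(U)\notin\Delta$, then $C_{-U}=0$. Otherwise
$$C^{\bullet-1}(\Delta,\operatorname{cost}s(U))\longrightarrow C_{-U},\qquad c\longmapsto x^{-U}c,$$
is a bijection on bases. It is a chain map, since both differentials are multiplication by $e$. Summing over $U\in T(\Delta)_j$ and using Step 1 gives the isomorphism $\Phi$.

*Step 3: the action.* For a cochain $c$ in the summand $U$, substitution gives
$$g(x^{-U}c)=x^{-gU}\,(g^*)^{-1}c .$$
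Thus $g\circ\Phi=\Phi\circ(g^*)^{-1}$. So for $w\in W^i_j$ we have $g\Phi(w)=\chi(g)\Phi(w)$ if and only if $g^*w=\chi(g)^{-1}w$. This is (1). $\qquad\blacksquare$

## 3. Agreement with the usual conventions

**The isomorphism is the one in [Sa1].** Sawaske's theorem concerns a particular isomorphism, so we check that it is $\Phi$. Let $K_\bullet$ be the Koszul complex on $x_1^{j+1},\dots,x_n^{j+1}$, with its usual basis $\bar x_\sigma$. The canonical map
$$\operatorname{Ext}^i_A\bigl(A/(x_1^{j+1},\dots,x_n^{j+1}),R\bigr)\to H^i_{\mathfrak m}(R)$$
is induced by
$$\kappa:\operatorname{Hom}_A(K_\bullet,R)\to C,\qquad f\mapsto\sum_\sigma \frac{f(\bar x_\sigma)}{x_\sigma^{j+1}}\,e_\sigma .$$
The map $\psi$ of [Sa1] sends the cochain $e_\sigma$ in the summand $U$ to the homomorphism that takes $\bar x_\sigma$ to $x_\sigma^{j+1}/x^U$ and the other basis elements to $0$. Hence $\kappa\psi(e_\sigma)=x^{-U}e_\sigma$, and $\kappa\psi$ induces $\Phi$.

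**The action on local cohomology is the intrinsic one.** For an $A$-module $M$, let $M^g$ be $M$ with $x_v$ acting as $x_{gv}$. The modules $M^g$ and $M$ have the same $\mathfrak m$-torsion, and $M\mapsto M^g$ is exact and preserves injectives. So the identity on $H^0_{\mathfrak m}$ extends uniquely to a morphism of $\delta$-functors $H^i_{\mathfrak m}(M^g)\to H^i_{\mathfrak m}(M)$. The intrinsic action of $g$ is the composite
$$H^i_{\mathfrak m}(R)\to H^i_{\mathfrak m}(R^g)\to H^i_{\mathfrak m}(R),$$
whose first arrow comes from the $A$-linear map $g:R\to R^g$.

Now $M^g[x_\sigma^{-1}]=M[x_{g\sigma}^{-1}]$. So $y\,e_\sigma\mapsto y\,g(e_\sigma)$ is a chain map from the Čech complex of $M^g$ to that of $M$. It is natural in $M$ and is the identity in degree $0$. By uniqueness it induces the second arrow. The composite is therefore induced by the substitution used in Section 2.

**The inverse character comes from pull-back.** Pull-back is a right action, and it is also a left action when $G$ is abelian. It is the action used in [Sa1], as the identity $\varphi(g\cdot c)=g^{-1}\cdot\varphi(c)$ there shows. If one lets $g$ act on $W^i_j$ by $(g^*)^{-1}$ instead, Theorem 1 says that $\Phi$ is an isomorphism of $k[G]$-modules.

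For finite $G$ and $k\supseteq\mathbb C$, the two sides of (1) are isomorphic vector spaces under either convention. Indeed, $W^i_j$ and its operators are defined over $\mathbb Q$. Complex conjugation therefore shows that its $\chi$- and $\chi^{-1}$-components have equal dimension.

## 4. Simplicial posets

Sawaske asked whether his theorem extends to simplicial posets [Sa1, Question 5.1]. It does, by the same three steps. The formula without a group is due to Duval [Du]; see also [Sa2].

Let $Q$ be a finite poset with a least element $\hat0$ in which every interval $[\hat0,q]$ is Boolean. We identify $Q$ with the corresponding regular cell complex, whose cells are simplices. Call its atoms $1,\dots,n$, and let $V(q)$ be the set of atoms $v\le q$.

The face ring $R_Q$ has generators $y_q$ for $q\in Q$, with relations
$$y_{\hat0}=1,\qquad y_py_q=y_{p\wedge q}\sum_r y_r .$$
Here $r$ runs over the minimal upper bounds of $p$ and $q$, and the product is $0$ if there are none. Make $R_Q$ a $\mathbb Z^n$-graded $A$-algebra by setting $x_v=y_v$ and $\deg y_q=\mathbf 1_{V(q)}$, the indicator vector of $V(q)$. An automorphism $g$ of $Q$ acts by $y_q\mapsto y_{gq}$.

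For $U\in\mathbb N^n$, let $Q_U$ be the subcomplex $\{q:s(U)\not\subseteq V(q)\}$. Let $\hat q$ be the cochain dual to the cell $q$, oriented by the order of its vertices.

**Theorem 2.** *The rule $\hat q\mapsto x^{-U}(y_q/x_{V(q)})\,e_{V(q)}$ induces an isomorphism*
$$\Phi:\bigoplus_{U\in\mathbb N^n,\ |U|=j}H^{i-1}(Q,Q_U;k)\longrightarrow H^i_{\mathfrak m}(R_Q)_{-j},$$
*and $g\circ\Phi=\Phi\circ(g^*)^{-1}$ for every automorphism $g$ of $Q$. Hence, for any group acting on $Q$, the map $\Phi$ carries the $\chi^{-1}$-component isomorphically onto the $\chi$-component.*

*Proof.* We use Stanley's basis theorem [St, §3]: the products $y_{q_1}\cdots y_{q_m}$ with $\hat0<q_1\le\dots\le q_m$ and $m\ge0$ form a $k$-basis of $R_Q$.

Since lower intervals are Boolean, such a product is determined by its degree $a\in\mathbb N^n$ and its top element $q$, where $q=\hat0$ if $m=0$. The pairs that occur are exactly those with $V(q)=s(a)$. Denote the product by $[a,q]$.

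For $r\in Q$, send $y_q$ to $x_{V(q)}\in A$ if $q\le r$, and to $0$ otherwise. This respects the relations, because two elements below $r$ have exactly one minimal upper bound below $r$. The resulting ring map sends $[a,q]$ to $x^a$ if $q\le r$, and to $0$ otherwise. In a degree $b$ with $s(b)=V(r)$, it therefore reads off the coefficient of $[b,r]$. Applying these maps to $x_v[a,q]$ gives
$$x_v\,[a,q]=\sum_{r\ge q,\ V(r)=V(q)\cup\{v\}}[a+\mathbf 1_{\{v\}},r].\tag{3}$$
In particular, $x_v[a,q]=[a+\mathbf 1_{\{v\}},q]$ when $a_v>0$. It follows that $y_q^2=x_{V(q)}y_q$, so $H^i_{\mathfrak m}(R_Q)$ is also the local cohomology at the graded maximal ideal of $R_Q$.

The degree-$a$ part of $R_Q[x_\sigma^{-1}]$ is the direct limit of the spaces $(R_Q)_{a+l\mathbf 1_\sigma}$ under multiplication by $x_\sigma$. By (3), this system stabilizes. So the strand $C_a$ of the Čech complex of $R_Q$ has as basis the elements
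$$\frac{[a+l\mathbf 1_\sigma,\,q]}{x_\sigma^{\,l}}\;e_\sigma\quad(l\gg0)\qquad\text{with}\qquad s(-a)\subseteq\sigma\quad\text{and}\quad V(q)=\sigma\cup s(a).$$

If $a_v>0$, each power of $x_v$ maps this basis bijectively to the corresponding basis in the new degree. So $H^i(C_a)=0$, as in Step 1.

If $a=-U$, then $\sigma=V(q)$, and the basis consists of the elements $x^{-U}(y_q/x_{V(q)})e_{V(q)}$ with $q\notin Q_U$. Our rule is thus a bijection on bases. For $v\notin V(q)$, after inverting $x_vx_{V(q)}$, equation (3) gives
$$\frac{y_q}{x_{V(q)}}=\sum_{r>q,\ V(r)=V(q)\cup\{v\}}\frac{y_r}{x_{V(r)}} .$$
The incidence sign of $q$ in such an $r$ is the sign in $e_ve_{V(q)}=\pm e_{V(r)}$. Hence multiplication by $e$ corresponds to the cellular coboundary, and $\Phi$ is an isomorphism, as in Step 2.

Finally, $g$ sends $x^{-U}(y_q/x_{V(q)})e_{V(q)}$ to $x^{-gU}(y_{gq}/x_{V(gq)})\,g(e_{V(q)})$. This is the image of $(g^*)^{-1}\hat q$ in the summand $gU$. We conclude as in Step 3. $\qquad\blacksquare$

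## References

[BH] W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, revised edition, Cambridge University Press, 1998.

[Du] A. M. Duval, Free resolutions of simplicial posets, *J. Algebra* 188 (1997), 363–399.

[Gr] H.-G. Gräbe, The canonical module of a Stanley–Reisner ring, *J. Algebra* 86 (1984), 272–281.

[HSW] K. He, F. Suwayyid and G.-W. Wei, Localized persistent commutative algebra, arXiv:2609.02858 (2026).

[ILL] S. Iyengar, G. Leuschke, A. Leykin, C. Miller, E. Miller, A. Singh and U. Walther, *Twenty-Four Hours of Local Cohomology*, American Mathematical Society, 2007.

[Mi] M. Miyazaki, Characterizations of Buchsbaum complexes, *Manuscripta Math.* 63 (1989), 245–254.

[MS] E. Miller and B. Sturmfels, *Combinatorial Commutative Algebra*, Springer, 2005.

[Re] G. A. Reisner, Cohen–Macaulay quotients of polynomial rings, *Adv. Math.* 21 (1976), 30–49.

[Sa1] C. Sawaske, Stanley–Reisner rings of simplicial complexes with a free action by an abelian group, *Algebraic Combinatorics* 1 (2018), 677–695. Numbering follows arXiv:1706.06506.

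[Sa2] C. Sawaske, Ext and local cohomology modules of face rings of simplicial posets, arXiv:1710.00402 (2017).

[ST] F. Sancho de Salas and A. Torres Sancho, Hochster's type formulae, arXiv:2405.08432 (2024).

[St] R. P. Stanley, $f$-vectors and $h$-vectors of simplicial posets, *J. Pure Appl. Algebra* 71 (1991), 319–331.

[Ya] K. Yanagawa, Alexander duality for Stanley–Reisner rings and squarefree $\mathbb N^n$-graded modules, *J. Algebra* 225 (2000), 630–645.
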